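\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ \ }{\hfill$\Box$\par\bigskip}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lw}{L_{\omega_1,\omega}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\sm}{\smallsetminus}

\title{On the spectra of atomic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given any sentence $\varphi$ of $\Lw$, we construct a countable theory $T$
with indiscernible sets $A$ of every power, such that the principal types are
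always dense over $A$, but there is an atomic model over $A$ exactly when
$|A|\le\aleph_1$ or $\varphi$ has a model of power $|A|$. No other behavior
over indiscernible sets is possible. It follows that every nonempty spectrum
of a sentence of $\Lw$ is the spectrum of a complete sentence, and that each
$\aleph_\alpha$, $1\le\alpha<\omega_1$, is homogeneously characterized by one
sentence that works in every model of set theory.
\end{abstract}

By a theorem of Knight \cite[Theorem 1.3]{Knight}, Kueker \cite{Kueker} and
Shelah \cite[IV 5.5]{Sh}, a complete theory in a language of size at most
$\aleph_1$ has an atomic model as soon as its principal $n$-types are dense
for all $n$. Laskowski and Shelah \cite{LS} proved that this stops at
$\aleph_1$. They found a countable theory $T$ with a predicate $V$ defining a
set of (total) indiscernibles such that, for $A\subseteq V$, the principal
types of $T(A)={\rm Th}(M,a)_{a\in A}$ are dense, while $T(A)$ has an atomic
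model only for $|A|\le\aleph_1$. They also gave a version for each $\aleph_k$,
$1\le k<\omega$, later developed by Baldwin, Koerwien and Laskowski \cite{BKL}.

Subsequent work has mostly been phrased in $\Lw$. The {\em spectrum}
$\Spec(\varphi)$ of a sentence is the class of infinite cardinals in which it
has a model, and $\varphi$ {\em characterizes} $\kappa$ if $\kappa$ is the
largest of these. A sentence is {\em complete} if its models are all
$L_{\infty,\omega}$-equivalent. A complete sentence characterizes $\kappa$
{\em homogeneously} if, in addition, it has a model in which a predicate $V$
has power $\kappa$, while in its countable model $V$ is infinite and every
permutation of $V$ extends to an automorphism. Hjorth \cite{Hjorth} proved that
every $\aleph_\alpha$, $\alpha<\omega_1$, is characterized by a complete
sentence. His proof splits into cases, and yields only that at least one of
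$\aleph_\alpha$, $\aleph_{\alpha+1}$ is homogeneously characterizable (see
\cite{Notes}). L\"ucke and Souldatos \cite{LuS} showed that ZFC does not decide
which case occurs, and raised the problem of characterizing $\aleph_\alpha$ in
an absolute way. Souldatos asked whether every characterizable cardinal is
characterized by a complete sentence \cite{Power}, and conjectured that
homogeneous characterization fails exactly at cofinality $\omega$ \cite{Notes}.

Here we determine all the possibilities. Theorem~\ref{main} gives, for each
sentence $\varphi$ of $\Lw$, a theory as in \cite{LS} for which $T(A)$ has an
atomic model if and only if $|A|\le\aleph_1$ or $|A|\in\Spec(\varphi)$.
Theorem~\ref{converse} shows that nothing else can happen. In
Theorem~\ref{complete} and its corollaries we deduce that complete sentences
realize all nonempty spectra. This gives a positive answer to Souldatos's
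question, refutes his conjecture, and provides absolute characterizations of
the $\aleph_\alpha$. One feature of \cite{LS} that we do not generalize is the
refinement in which a single complete type witnesses the failure of atomicity.

From \cite{LS} we take the use of a generic structure with a locally finite
closure operation and a projection onto $V$; see also \cite{BFKL}. Colorings
subject to finiteness conditions on pairs of points are central in
\cite{Hjorth}. What we add is a way of hiding an arbitrary model of $\varphi$
in such a structure. Each point $y$ carries its own description $d_y$ of a
model, and two points are required to agree only when they are in general
position. This requirement is too weak to obstruct amalgamation, but in a
structure of power at least $\aleph_2$ it produces a consensus.

\medskip

We begin by replacing $\varphi$ with a condition on finite sets. Fix a
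countable nonempty set $\Lambda$. For a set $V$, a {\em $V$-color} is a pair
$(k,\bar v)$ with $k\in\Lambda$ and $\bar v$ a finite, possibly empty,
sequence from $V$. The entries of $\bar v$ are its {\em parameters}. A
{\em $V$-coloring} $c$ of a set $X$ disjoint from $V$ assigns a $V$-color to
each nonempty finite tuple of distinct elements of $X$. We write $c\rest s$ for
the induced coloring of $s\subseteq X$. A {\em coloring class} is a class $\HH$
of colorings of finite sets that is invariant under one-to-one renaming of
points and of parameters. A coloring $c$ is {\em good} if $c\rest s\in\HH$ for
all finite nonempty $s$. We say that $\HH$ {\em admits} $(\lambda,\mu)$ if a
set of power $\lambda$ has a good $V$-coloring with $|V|=\mu$. The parameters
matter only for the two-cardinal result at the end of the paper.

The first lemma is a routine Henkin argument; compare \cite{BL}.

\begin{lemma}\label{code}
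Let $\varphi$ be a sentence of $\Lw$ and let $Q$ be a unary predicate. There is
a coloring class $\HH$ such that, for all infinite $\lambda$ and $\mu$, $\HH$
admits $(\lambda,\mu)$ if and only if $\varphi$ has a model $M$ with
$|M|=\lambda$ and $|Q^M|\le\mu$.
\end{lemma}

\begin{proof}
By Chang's theorem \cite{Chang} there are a countable language $\tau$, a first
order $\tau$-theory $S$ and a countable set $\Gamma$ of partial types such that
the models of $\varphi$ are exactly the reducts of the models of $S$ omitting
every member of $\Gamma$. We may assume that $Q\in\tau$ and that $S$ has Skolem
functions. Take variables $x_i,w_i$ for $i<\omega$. A {\em task} is a set of
formulas of one of the forms
\[
\{\neg\psi(t_1,\dots,t_j):\psi\in q\},\qquad
\Big\{Q(t)\rightarrow\bigvee_{l\le n}t=w_l\ :\ n<\omega\Big\},
\]
where $q\in\Gamma$ and $t,t_1,\dots,t_j$ are terms in the variables $x_i$. List
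the tasks as $r_0,r_1,\dots$. Call a finite conjunction {\em $m$-adequate} if
its conjuncts include $x_i\ne x_j$ for all $i<j<m$, and include a member of
each $r_i$, $i<m$, whose terms involve only $x_0,\dots,x_{m-1}$.

Let $\Lambda$ be the set of $\tau$-formulas. Put a coloring $c$ of a finite set
into $\HH$ if the following two conditions hold. First, the color of each
$m$-tuple $\bar a$ is a pair $(\theta,\bar v)$, where
$\theta=\theta(x_0,\dots,x_{m-1},w_0,\dots,w_{n-1})$ is $m$-adequate and
$\bar v$ has length $n$. Second, all the resulting sentences
$\theta(\bar a,\bar v)$ are jointly consistent with $S$, points and parameters
being treated as new constants.

Suppose $M\models\varphi$, $|M|=\lambda$ and $|Q^M|\le\mu=|V|$. Expand $M$ to a
model of $S$ omitting $\Gamma$, and interpret the constants from $V$ so that
every element of $Q^M$ is named. For each $m$-tuple $\bar a$ of distinct
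elements of $M$ we can choose an $m$-adequate $\theta$ and a sequence $\bar v$
with $M\models\theta(\bar a,\bar v)$. This is a good coloring of $M$.

Conversely, let $c$ be a good $V$-coloring of $X$, with $|X|=\lambda$ and
$|V|=\mu$. By compactness $S$ has a model satisfying all the sentences
$\theta(\bar a,\bar v)$ given by $c$. Let $M$ be the Skolem hull of $X$ in this
model. It is an elementary submodel of power $\lambda$. Each finite tuple from
$M$ has the form $\bar t(\bar a)$ for a tuple $\bar a$ of distinct elements of
$X$. As $X$ is infinite, we can lengthen $\bar a$ until its color takes care of
any given task involving $\bar t$. Hence $M$ omits $\Gamma$, and every element
of $Q^M$ is named by a member of $V$.
\end{proof}

Now fix any coloring class $\HH$. A {\em system} consists of disjoint sets $U$
and $V$, together with
\begin{enumerate}
\item a function $p:U\to V$;
\item a finite set $F(a,b)=F(b,a)\subseteq U$ for all distinct $a,b\in U$;
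\item a $V$-coloring $d_y$ of $U\sm\{y\}$ for each $y\in U$.
\end{enumerate}
We regard a system as a structure with universe $U\cup V$ in a countable
relational language $L$. It has symbols for $U$, $V$ and the graph of $p$; for
each $n$, a symbol for ``$e_1,\dots,e_n$ lists $F(a,b)$ without repetition'';
and, for each $k\in\Lambda$ and each choice of lengths, a symbol for
``$d_y(\bar a)=(k,\bar v)$''. A {\em subsystem} is a substructure, possibly
empty, that is itself a system. Thus it is a subset closed under $p$ and $F$
that contains the parameters of $d_y(\bar a)$ whenever it contains $y$ and
$\bar a$. Adding elements of $V$ to a subsystem gives another subsystem. A
system is {\em locally finite} if each finite subset lies in a finite
subsystem.

For $X\subseteq U$ let $\cl(X)$ be the closure of $X$ under $F$. If
$s\subseteq U$ is finite and nonempty, say that $y,z\in U$ are
{\em free for $s$} if
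\[
y\notin\cl(s\cup\{z\}),\qquad z\notin\cl(s\cup\{y\}),\qquad
s\cap\cl(\{y,z\})=\emptyset .
\]
We impose just one constraint:
\begin{equation}\tag{$*$}
\text{if $y,z$ are free for $s$, then }\ d_y\rest s=d_z\rest s\in\HH .
\end{equation}
Let $K$ be the class of finite systems satisfying $(*)$. It has countably many
isomorphism types. Closure in a subsystem agrees with closure in the whole
system. So $K$ is closed under subsystems, and a locally finite system
satisfies $(*)$ if and only if all its finite subsystems are in $K$.

\begin{lemma}\label{amalg}
Suppose that $\B,\C\in K$ intersect in a common subsystem $\A$. Then there is
$\D\in K$ with universe $B\cup C$ having $\B$ and $\C$ as subsystems.
\end{lemma}

\begin{proof}
Keep the values of $p$, $F$ and the $d_y$ given by $\B$ and $\C$. Call a pair
{\em mixed} if it has one element in $U^\B\sm U^\A$ and one in $U^\C\sm U^\A$.
Put $F(a,b)=U^\B\cup U^\C$ for all mixed pairs, and give any color without
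parameters to those $d_y(\bar a)$ that are still undefined.

If $s\cup\{y,z\}$ lies inside $\B$ or inside $\C$, then this instance of $(*)$
is inherited. Otherwise it contains a mixed pair, which lies inside one of
$s\cup\{z\}$, $s\cup\{y\}$, $\{y,z\}$. The closure of that set is all of
$U^\D$, so $y,z$ are not free for $s$.
\end{proof}

Call a system {\em generic} if it is locally finite, satisfies $(*)$, and has
the extension property: whenever $\A$ is a finite subsystem of it and also a
subsystem of some $\B\in K$, then $\B$ embeds into it over $\A$. By
Lemma~\ref{amalg}, Fra\"\i ss\'e's chain construction gives a countable generic
system $\M_0$. Let $T$ be its first order theory. In a generic system the
extension property makes $V$ infinite and $p$ onto, so the power of the system
is $|U|\ge|V|$.

For an enumerated $\A\in K$, let $\delta_\A(\bar x)$ say that the $x_i$ are
distinct and satisfy the finitely many atomic formulas true in $\A$. These
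formulas specify all values of $p$, $F$ and the $d_y$. So in any system the
realizations of $\delta_\A$ are exactly the enumerated subsystems isomorphic to
$\A$. Consequently the generic systems are the models of a sentence $\sigma$ of
$\Lw$. It says that the structure is a system, that every tuple is contained in
a realization of some $\delta_\A$, and that
$\forall\bar x(\delta_\A(\bar x)\rightarrow\exists\bar y\,
\delta_\B(\bar x,\bar y))$ whenever $\A\subseteq\B$ are in $K$.

\begin{lemma}\label{atomic}
The sentence $\sigma$ is complete, and its models are exactly the atomic models
of $T$. Each of them is atomic over its own $V$. In every model of $T$ the set
$V$ is indiscernible, and every permutation of $V^{\M_0}$ extends to an
automorphism of $\M_0$.
\end{lemma}

\begin{proof}
The isomorphisms between finite subsystems of two generic systems form a
back-and-forth family. Hence $\sigma$ is complete, generic systems are models
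of $T$, and all such isomorphisms are elementary maps. So each $\delta_\A$ is a
complete formula, and generic systems are atomic. Conversely, an atomic model
of $T$ is back-and-forth equivalent to the atomic model $\M_0$, and so
satisfies $\sigma$.

Let $\A$ be a finite subsystem of a generic system, with $\bar u$ listing
$U^\A$ and $\bar v$ listing $V^\A$. If $\bar u'$ also realizes
$\delta_\A(\bar x,\bar v)$, then $\bar u\mapsto\bar u'$, together with the
identity on any finite subset of $V$ containing $\bar v$, is an isomorphism of
finite subsystems. Thus $\delta_\A(\bar x,\bar v)$ isolates the type of
$\bar u$ over $V$. By local finiteness the system is atomic over $V$.

Any bijection between finite subsets of $V^{\M_0}$ is an isomorphism of
subsystems. So $V$ is indiscernible in $\M_0$, and hence in all models of $T$.
If $\pi$ permutes $V^{\M_0}$, then $(\M_0,v)_{v\in V}$ and
$(\M_0,\pi v)_{v\in V}$ are countable atomic models of one complete theory, and
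are therefore isomorphic.
\end{proof}

The next two lemmas pass from systems to good colorings and back.

\begin{lemma}\label{decode}
If there is a generic system with $|U|=\lambda\ge\aleph_2$ and $|V|=\mu$, then
$\HH$ admits $(\lambda,\mu)$.
\end{lemma}

\begin{proof}
Choose $Y\subseteq U$ with $\cl(Y)=Y$ and $|Y|=\aleph_1$, and choose a
countably infinite $Z\subseteq Y$. The set $X=U\sm Y$ has power $\lambda$.

Let $s\subseteq X$ be finite and nonempty. Since $\cl(s\cup Z)$ is countable,
there is $y\in Y\sm\cl(s\cup Z)$. Let $z$ be any element of $Z$ outside the
finite set $\cl(s\cup\{y\})$. As $\cl(\{y,z\})\subseteq Y$ is disjoint from
$s$, the points $y,z$ are free for $s$. So $(*)$ gives
\[
d_z\rest s=d_y\rest s\in\HH\qquad\text{for all but finitely many }z\in Z.
\]
For a tuple $\bar a$ of distinct elements of $X$ we may therefore define
$c(\bar a)$ to be the value taken by $d_z(\bar a)$ for all but finitely many
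$z\in Z$. The display shows that $c$ is a good $V$-coloring of $X$.
\end{proof}

\begin{lemma}\label{encode}
If $\aleph_0\le\mu\le\lambda$ and $\HH$ admits $(\lambda,\mu)$, then there is a
generic system with $|U|=\lambda$ and $|V|=\mu$.
\end{lemma}

\begin{proof}
Fix a good $V$-coloring $c$ of a set $X$, with $|X|=\lambda$ and $|V|=\mu$. We
would like to let every $d_y$ be $c$, but genericity calls for exceptions. We
keep track of them with a preorder, which will not be part of the final
structure.

Given a preorder $\preceq$, write $I(u)=\{a:a\preceq u\}$, and call a set $e$
{\em topped} if $e\subseteq I(u)$ for some $u\in e$. An {\em approximation} is
a system $\A$ with $U^\A\subseteq X$ and $V^\A=V$, together with a preorder on
$U^\A$, such that:
\begin{enumerate}
\item each $I(u)$ is the $U$-part of a finite subsystem belonging to $K$;
\item if $a,b$ are incomparable, then $F(a,b)=I(a)\cup I(b)$;
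\item if the set consisting of $y$ and the entries of $\bar a$ is not topped,
then $d_y(\bar a)=c(\bar a)$.
\end{enumerate}
By i) and ii), every downward closed set is closed under $F$. Each finite
subset of $U^\A$ lies in a finite downward closed set, and this becomes a
subsystem after adding finitely many elements of $V$. So approximations are
locally finite.

\medskip\noindent
{\bf Claim 1.} Every approximation satisfies $(*)$.

\medskip
Let $y,z$ be free for $s$, and put $e=s\cup\{y,z\}$. If $e$ is topped, then i)
gives what we need. Assume it is not.

Suppose that $y$ lies below some element of $s\cup\{z\}$. Choose such an
element $w$ that is maximal in $s\cup\{z\}$. As $e$ is not topped, there is
$w'\in e$ with $w'\not\preceq w$. Then $w'\ne y$, so $w'\in s\cup\{z\}$, and by
maximality $w$ and $w'$ are incomparable. Now ii) gives
\[
y\in I(w)\subseteq F(w,w')\subseteq\cl(s\cup\{z\}),
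\]
contrary to freeness. So $y$ lies below no element of $s\cup\{z\}$.
Symmetrically, $z$ lies below no element of $s\cup\{y\}$.

In particular $y$ and $z$ are incomparable, so
$I(y)\cup I(z)\subseteq\cl(\{y,z\})$, which is disjoint from $s$. Hence each of
$y,z$ is incomparable with every element of $s$. By iii),
$d_y\rest s=c\rest s=d_z\rest s$, and $c\rest s\in\HH$. This proves Claim~1.

\medskip
An approximation $\A'$ {\em extends} $\A$ if $\A$ is a subsystem of $\A'$ and
$I(u)$ is the same in both for every $u\in U^\A$. The union of a chain of
approximations is an approximation extending each of them.

\medskip\noindent
{\bf Claim 2.} Let $\B$ be a finite subsystem of an approximation $\A$, let
$\B\subseteq\C\in K$, and let $X'\subseteq X\sm U^\A$ be infinite. Then $\C$
embeds over $\B$ into an extension of $\A$ whose new points all lie in $X'$.

\medskip
Take a finite subsystem $\B^+$ of $\A$ that contains $\B$ and has downward
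closed $U$-part. By Claim~1, $\B^+\in K$. By Lemma~\ref{amalg} there is
$\D\in K$ having $\B^+$ as a subsystem, into which $\C$ embeds over $\B$. As
$V$ and $X'$ are infinite, we can rename the elements of $\D$ outside $\B^+$ so
that $V^\D\subseteq V$ and $N=U^\D\sm U^{\B^+}$ is a subset of $X'$.

Adjoin $N$ to $U^\A$. Put $I(u)=U^\D$ for $u\in N$, and leave $I(u)$ unchanged
for $u\in U^\A$. This defines a preorder because $U^{\B^+}$ is downward closed.
A set that meets $N$ is topped if and only if it is contained in $U^\D$. Define
$p$ on $N$ as in $\D$. When the arguments of $F(a,b)$, or of $d_y(\bar a)$
(counting $y$), form a set that meets $N$, take the value from $\D$ if that set
is topped, and use ii) or iii) if it is not. Both $\A$ and $\D$ are subsystems
of the result, so i) holds as well. This proves Claim~2.

\medskip
Now partition $X$ into sets $X_n$, $n<\omega$, each of power $\lambda$. Let
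$\A_0$ have $U$-part $X_0$, with equality as its preorder, $p$ constant, and
$F$ and the $d_y$ given by ii) and iii). Suppose $\A_n$ has been defined, with
$U$-part contained in $X_0\cup\dots\cup X_n$. Up to isomorphism over $\B$,
there are at most $\lambda$ pairs $\B\subseteq\C\in K$ with $\B$ a finite
subsystem of $\A_n$. Split $X_{n+1}$ into $\lambda$ infinite pieces and apply
Claim~2 to these pairs one after another, using a new piece each time and
taking unions at limits. Let $\A_{n+1}$ be the result. Then $\bigcup_n\A_n$ is
an approximation with the extension property, so it is generic by Claim~1. Its
$U$-part contains $X_0$ and hence has power $\lambda$.
\end{proof}

We need a simple observation about indiscernibles. Let $A$ be an infinite
indiscernible set, in a model of any theory, and let $\bar a$ be a tuple of
distinct elements of $A$. A consistent formula $\chi(\bar x,\bar a)$ is
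complete over $A$ if and only if it decides every formula
$\psi(\bar x,\bar a,\bar a')$, where $\bar a'$ is a tuple of further distinct
elements of $A$. This condition involves only the types of finite tuples of
distinct elements of $A$. So if $A'$ is another infinite indiscernible set with
the same such types, then the principal types are dense over $A$ if and only if
they are dense over $A'$.

\begin{theorem}\label{main}
For every sentence $\varphi$ of $\Lw$ there is a complete theory $T$ in a
countable language, with a unary predicate $V$ defining an infinite set of
indiscernibles, such that the following hold for every model $\M$ of $T$ and
every $A\subseteq V^\M$.
\begin{enumerate}
\item The principal types are dense in $S_n(T(A))$ for all $n$.
\item $T(A)$ has an atomic model if and only if $|A|\le\aleph_1$ or $\varphi$
has a model of power $|A|$.
\end{enumerate}
\end{theorem}

\begin{proof}
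Apply Lemma~\ref{code} to $\varphi\wedge\forall x\neg Q(x)$, with $Q$ a new
predicate. For infinite $\lambda$ and $\mu$, the resulting class $\HH$ admits
$(\lambda,\mu)$ if and only if $\lambda\in\Spec(\varphi)$. Let $T$ be the
theory built from $\HH$. By Lemma~\ref{atomic}, $V$ is indiscernible, so up to
renaming constants $T(A)$ depends only on $|A|$.

If $A$ is finite we may take $A\subseteq V^{\M_0}$, and if $A$ is countably
infinite we may take $A=V^{\M_0}$. In both cases $\M_0$ is atomic over $A$, so
the principal types are dense. The observation above gives i) for all larger
$A$. The theorem of Knight, Kueker and Shelah then gives an atomic model when
$|A|=\aleph_1$.

Suppose $|A|=\lambda\ge\aleph_2$. If $\lambda\in\Spec(\varphi)$, then
Lemma~\ref{encode} gives a generic system with $|V|=\lambda$. Identify its $V$
with $A$. By Lemma~\ref{atomic} it is an atomic model of $T(A)$.

Conversely, let $\M'$ be an atomic model of $T(A)$. Finite tuples from $A$
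realize principal types of $T$, so $\M'$ is also atomic over the empty set. By
Lemma~\ref{atomic} it is a generic system, and its power is at least $\lambda$.
By Lemma~\ref{decode}, $\varphi$ has a model of power at least $\lambda$. The
downward L\"owenheim--Skolem theorem gives one of power $\lambda$.
\end{proof}

Theorem~\ref{main} is best possible, even if the indiscernibles are not
required to lie in a definable indiscernible set.

\begin{theorem}\label{converse}
Let $A$ be an infinite indiscernible set in a model of a countable complete
theory $T'$, and suppose the principal types are dense over $A$. For each
infinite $\lambda$, let $A_\lambda$ be an indiscernible set of power $\lambda$
whose finite tuples have the same types as those from $A$. Then
\[
\{\lambda: T'(A_\lambda)\text{ has an atomic model}\}
\]
contains $\aleph_1$ and is the spectrum of a sentence of $\Lw$.
\end{theorem}

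\begin{proof}
The principal types are dense over $A_{\aleph_1}$ by the observation above, so
$T'(A_{\aleph_1})$ has an atomic model. Now add a unary predicate $P$ and a
unary function $h$ to the language. Let $\varphi$ say that $T'$ holds; that $P$
is infinite and its tuples of distinct elements have the prescribed types; that
$h$ is a bijection from the universe onto $P$; and that every finite tuple
satisfies some formula $\chi(\bar x,\bar a)$ of the language of $T'$, with
$\bar a$ from $P$, such that
\[
\bigwedge_\psi\ \forall\bar z\in P\
\Big[\forall\bar x\big(\chi(\bar x,\bar a)\rightarrow\psi(\bar x,\bar z)\big)
\ \vee\
\forall\bar x\big(\chi(\bar x,\bar a)\rightarrow\neg\psi(\bar x,\bar z)\big)\Big].
\]
Here $\psi$ ranges over the formulas of the language of $T'$. A model of
$\varphi$ of power $\lambda$ yields an atomic model of $T'(A_\lambda)$.
Conversely, an atomic model of $T'(A_\lambda)$ has an elementary submodel of
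power $\lambda$, which expands to a model of $\varphi$.
\end{proof}

The same construction settles the corresponding question for complete
sentences.

\begin{theorem}\label{complete}
Let $\varphi$ be a sentence of $\Lw$ with an uncountable model. There is a
complete sentence $\sigma$ with $\Spec(\sigma)=\Spec(\varphi)$. Moreover,
$\sigma$ has a model with $|V|=\lambda$ for each $\lambda\in\Spec(\varphi)$,
and in its countable model every permutation of $V$ extends to an automorphism.
\end{theorem}

\begin{proof}
Take $\HH$ as in the proof of Theorem~\ref{main}, and let $\sigma$ describe the
generic systems. By Lemma~\ref{encode}, each $\lambda\in\Spec(\varphi)$ is the
power of a model of $\sigma$ with $|V|=\lambda$. By Lemma~\ref{decode}, each
$\lambda\ge\aleph_2$ in $\Spec(\sigma)$ is in $\Spec(\varphi)$, and
$\aleph_0,\aleph_1\in\Spec(\varphi)$ by hypothesis. The rest is
Lemma~\ref{atomic}.
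\end{proof}

The only other nonempty spectrum is $\{\aleph_0\}$, which is the spectrum of
the Scott sentence of $(\omega,<)$. Thus complete sentences and arbitrary
sentences have the same nonempty spectra.

\begin{corollary}\label{char}
Every cardinal characterized by a sentence of $\Lw$ is characterized by a
complete sentence, and homogeneously so if it is uncountable. If $\kappa$ and
$\lambda$ are characterizable, then $2^\kappa$ and $\lambda^\kappa$ are
homogeneously characterizable.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{complete} and the remark following it. For
the second, take a sentence describing models of sentences that characterize
$\kappa$ and $\lambda$, together with a sort of pairwise distinct functions
from the first model to the second. It characterizes $\lambda^\kappa$. Finally,
$2^\kappa=\kappa^\kappa$.
\end{proof}

This answers problems (1), (3) and (4) at the end of \cite{Power}. The
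exception $\aleph_0$ is necessary, since it is not homogeneously
characterizable \cite{Hjorth}. For the cardinals $\aleph_\alpha$ we can bypass
Lemma~\ref{code} and obtain a sentence that depends on nothing but $\alpha$.

\begin{corollary}\label{aleph}
For each $\alpha$ with $1\le\alpha<\omega_1$ there is a complete sentence
$\sigma_\alpha$ that homogeneously characterizes $\aleph_\alpha$. The
definition of $\sigma_\alpha$ from $\alpha$ is absolute. In every transitive
model of ZFC in which $\alpha$ is countable, the same sentence homogeneously
characterizes the $\aleph_\alpha$ of that model.
\end{corollary}

\begin{proof}
We use the classical device of repeatedly reordering initial segments. A
{\em $0$-arrangement} of a set $X$ is an injection $X\to\omega$. For
$\alpha>0$, an {\em $\alpha$-arrangement} of $X$ consists of a linear order $<$
on $X$, a function $\beta:X\to\alpha$, and a $\beta(x)$-arrangement of
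$\{y:y<x\}$ for each $x\in X$. By induction on $\alpha<\omega_1$, arrangements
restrict to subsets, a finite set has only countably many
$\alpha$-arrangements, and a coherent family of $\alpha$-arrangements of the
finite subsets of $X$ comes from an $\alpha$-arrangement of $X$.

Also by induction, $X$ has an $\alpha$-arrangement if and only if
$|X|\le\aleph_\alpha$. In one direction, well-order $X$ in type at most
$\omega_\alpha$. In the other, a linear order in which every point has fewer
than $\aleph_\alpha$ predecessors has power at most $\aleph_\alpha$.

Let $\Lambda$ be the set of $\alpha$-arrangements of the sets
$\{0,\dots,m-1\}$. An $\alpha$-arrangement of a finite set induces a coloring
without parameters, in which the color of $(a_0,\dots,a_{m-1})$ is the pullback
of the arrangement along $i\mapsto a_i$. Let $\HH$ consist of these colorings.
Good colorings of $X$ correspond to $\alpha$-arrangements of $X$, so $\HH$
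admits $(\lambda,\mu)$ if and only if $\lambda\le\aleph_\alpha$. Let
$\sigma_\alpha$ describe the generic systems for $\HH$. Lemmas~\ref{atomic},
\ref{decode} and~\ref{encode} show that it homogeneously characterizes
$\aleph_\alpha$.

The set $\Lambda$, the members of $K$ whose universe is a natural number, and
the formulas $\delta_\A$ are finite objects, or sets of finite objects, defined
from $\alpha$ by absolute recursions. No enumeration of $\alpha$ is used. So
$\sigma_\alpha$ is the same in all transitive models of ZFC containing
$\alpha$, and the argument just given applies in each one where $\alpha$ is
countable.
\end{proof}

In particular $\aleph_\omega$ is homogeneously characterizable, so the
conjecture of \cite{Notes} is false. Next, let $\gamma$ be a countable limit
ordinal. The sentence $\bigvee_{1\le\alpha<\gamma}\sigma_\alpha$ has spectrum
$[\aleph_0,\aleph_\gamma)$, so by Theorem~\ref{complete} some complete sentence
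has this spectrum too. Sinapova and Souldatos \cite{SS} had left open whether
the spectrum of a complete sentence can be right-open. Combining this with
Corollary~\ref{aleph} and Theorem~\ref{main}, for every $\gamma$ with
$2\le\gamma<\omega_1$ we get a theory for which $T(A)$ has an atomic model if
and only if $|A|<\aleph_\gamma$. Morley's theorem says that a sentence of $\Lw$
with a model of power $\beth_\alpha$ for every $\alpha<\omega_1$ has models of
all infinite powers. So under GCH, by Theorem~\ref{converse}, the only
remaining possibility is that $T(A)$ always has an atomic model.

Our last result controls the power of $V$ separately from that of the model.

\begin{theorem}\label{twocard}
Let $\varphi$ be a sentence of $\Lw$ and let $Q$ be a unary predicate. There is
a complete sentence $\sigma$ such that, whenever $\aleph_0\le\mu\le\lambda$ and
$\lambda\ge\aleph_2$, the following are equivalent:
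\begin{enumerate}
\item $\varphi$ has a model of power $\lambda$ with $|Q|\le\mu$;
\item $\sigma$ has a model of power $\lambda$ with $|V|=\mu$.
\end{enumerate}
The implication from i) to ii) holds also for $\lambda\le\aleph_1$. In
particular, there is a complete sentence that has a model of power $\lambda$
with $|V|=\mu$ if and only if $\aleph_0\le\mu\le\lambda\le\mu^+$.
\end{theorem}

\begin{proof}
Take $\HH$ from Lemma~\ref{code} and apply Lemmas~\ref{atomic}, \ref{decode}
and~\ref{encode}. For the last assertion, let $\varphi$ describe a linear order
with a binary function $g$ such that $g(x,\cdot)$ maps $Q$ onto $\{y:y\le x\}$
for each $x$. Then i) holds if and only if $\lambda\le\mu^+$. This inequality
is automatic when $\lambda\le\aleph_1$, so i) and ii) are equivalent for all
infinite $\mu\le\lambda$.
\end{proof}

The last assertion gives a complete sentence with a $(\kappa^+,\kappa)$-model
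for every infinite $\kappa$ and no model with a wider gap. This answers the
first part of a question of Baldwin and Souldatos
\cite[Open Question 1.7]{BS}.

\end{document}
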